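# A Short Proof of the Minimization Theorem for Dynamical Systems over Monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized forward bisimulation (GFB) reduces a dynamical system over a commutative monoid by replacing each block of variables with its monoid sum. Argyris et al. proved that every partition of the variables has a unique coarsest GFB refinement, and that partition refinement finds it with $O(n^3)$ pairwise tests on $n$ variables. We give a short, self-contained proof for arbitrary commutative monoids and arbitrary update functions. It rests on one lemma, which shows that the pairwise test compares two functions, one attached to each variable. The splitting relation is therefore an equivalence, and the existence of the coarsest GFB follows from the loop invariant. The same argument shows that $n(n-1)/2$ tests suffice, which we prove optimal over every nontrivial commutative monoid. It also gives the characterization of exact lumpings of ordinary differential equations (ODEs).

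## I. Introduction

A forward bisimulation groups the variables of a dynamical system (DS) so that the group totals evolve autonomously. Argyris, Lluch Lafuente, Leguizamon Robayo, Tribastone, Tschaikowski and Vandin [1] extended this notion from real sums to any commutative monoid. Take, for instance, the Boolean network with update functions

$$
f_{x_1}=x_2\wedge\neg x_3,\qquad f_{x_2}=x_1\wedge\neg x_2\wedge\neg x_3,\qquad f_{x_3}=x_1\vee x_2. \tag{1}
$$

Since $f_{x_1}\vee f_{x_2}=(x_1\vee x_2)\wedge\neg x_3$, the quantities $x_1\vee x_2$ and $x_3$ determine their own future. Thus $\{\{x_1,x_2\},\{x_3\}\}$ is a GFB over $(\mathbb B,\vee)$.

The main result of [1], which we call the *minimization theorem*, says that any initial partition has a unique coarsest GFB refinement and that a partition refinement algorithm computes it [1, Theorems 2–4]. The algorithm tests a pair $x,y$ by emptying $x$ into $y$ and asking whether the block sums of the next state can change.

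The proof in [1] has three separate arguments:

1. The transitive closure of a union of GFBs is a GFB. This gives existence, and is shown by substituting along a chain of variables through each block.
2. The pairwise tests characterize GFB. This is shown by bringing two states to a common normal form.
3. The relation defined by the tests is transitive in every iteration. This is shown by passing to its transitive closure and comparing four auxiliary states.

An induction then compares the iterates with the partition obtained in the first argument.

Our proof starts from a different reading of the test. It succeeds exactly when *adding any value to $x$ has the same observable effect as adding it to $y$, in every state*. In this form the test is an equality, so the third argument disappears. The first disappears too, because the output of the algorithm is itself the coarsest GFB. The second is a special case of the lemma that justifies the new reading. The whole proof consists of the identity (4), Lemma 1, and the short proofs of Theorems 2 and 3. It uses no external result.

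*Further consequences.* Two additions are not needed for the main proof. Theorem 4 lowers the number of tests from $O(n^3)$ to the optimal $n(n-1)/2$. Theorem 5 derives the continuous-time characterization [1, Theorem 7] from the same lemma. We do not revisit the results of [1] on attractors or on randomized identity testing.

## II. Related work

To our knowledge, the proof in [1] is the only earlier one for arbitrary commutative monoids and update functions. The definitions, the pairwise test and Algorithm 1 come from that paper, and so does the idea of moving the values in a block to a representative.

Other approaches exist over $(\mathbb R,+)$. A pairwise criterion and a refinement algorithm for forward differential equivalence appear in [2]. For polynomial ODEs, Bacci et al. [3] describe this equivalence as a greatest fixed point, using couplings and the Jacobian matrix. Jacobian criteria for lumping go back to Li and Rabitz [4]. For partitions they amount to equality of column sums within Jacobian blocks; see Eilertsen et al. [5] for a recent treatment. These approaches rely on real arithmetic or derivatives, which a general monoid lacks. The signatures defined below play the role of those column sums. Coalgebraic partition refinement handles weights in arbitrary commutative monoids [6], but it treats weighted transition systems and automata rather than arbitrary maps on valuations.

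Identifying objects that are interchangeable in every context is the idea behind the congruences of Myhill and Nerode [7]. We borrow the word *signature* from Blom and Orzan [8]. The invariant that no bisimulation is ever split is standard in partition refinement [9], [10]. Comparing each element only with a leader of its block, as in Theorem 4, is also a known device [11], and our lower bound adapts the folklore adversary for element distinctness with equality tests. The contribution here is Lemma 1, which makes these classical ideas apply directly to GFB.

## III. Preliminaries

This section recalls the notions of [1] in functional notation. Throughout, $(\mathbb M,\oplus)$ is a commutative monoid with neutral element $0_\oplus$, and $X$ is a set of $n\ge1$ variables. The *states* $\mathbb M^X$ form a commutative monoid under componentwise $\oplus$. We identify an equivalence $R$ on $X$ with its partition $X/R$, so $Q$ refines $R$ when $Q\subseteq R$.

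**Definition 1 (Dynamical system).** A discrete-time DS is a pair $(X,F)$, where $F=(f_x)_{x\in X}:\mathbb M^X\to\mathbb M^X$ is any function. Its solution from $s$ is $(F^k(s))_{k\ge0}$.

**Definition 2 (GFB).** For an equivalence $R$, define $\psi_R,g_R:\mathbb M^X\to\mathbb M^{X/R}$ by

$$
\psi_R(s)_C=\bigoplus_{x\in C}s_x,\qquad g_R=\psi_R\circ F .
$$

Then $R$ is a GFB if $\psi_R(s)=\psi_R(s')$ implies $g_R(s)=g_R(s')$ for all states $s,s'$.

**Definition 3 (Pairwise test).** For $x\ne y$, the formula $\Psi^R_{x,y}$ states that

$$
g_R(s)=g_R\big(s[x\mapsto0_\oplus,\ y\mapsto s_x\oplus s_y]\big)\quad\text{for all }s\in\mathbb M^X .
$$

Written out block by block, this is the formula of [1, Theorem 3].

**Definition 4 (Reduced DS).** Choose a representative in each block of $R$. Let $\iota_R:\mathbb M^{X/R}\to\mathbb M^X$ place the value of each block at its representative, and $0_\oplus$ elsewhere. The reduced DS is $(X/R,F_R)$, where $F_R=g_R\circ\iota_R$.

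Note that $\psi_R\circ\iota_R$ is the identity.

## IV. Generalized Forward Bisimulation via Signatures

We first put Definitions 2 and 3 in a common form, and then characterize that form.

Write $e_x(a)$ for the state with value $a$ at $x$ and $0_\oplus$ elsewhere. A map $\rho:X\to X$ acts on states by sending the value of each $x$ to $\rho(x)$:

$$
s=\bigoplus_{x\in X}e_x(s_x),\qquad \rho_*(s):=\bigoplus_{x\in X}e_{\rho(x)}(s_x). \tag{2}
$$

By associativity and commutativity,

$$
\rho_*\big(t\oplus e_x(a)\big)=\rho_*(t)\oplus e_{\rho(x)}(a). \tag{3}
$$

We use two kinds of maps, both idempotent.

- The map $\rho^{xy}$ sends $x$ to $y$ and fixes all other variables. The test $\Psi^R_{x,y}$ reads $g_R=g_R\circ\rho^{xy}_*$.
- The map $\rho^R$ sends each variable to the representative of its block. It satisfies $\rho^R_*=\iota_R\circ\psi_R$.

The state $\rho^R_*(s)$ has the same block sums as $s$ and depends only on those sums. Hence

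$$
R\text{ is a GFB}\iff g_R=g_R\circ\rho^R_* . \tag{4}
$$

This already gives the dynamical meaning of GFB.

**Theorem 1 (Characterization via dynamics; [1, Theorem 1]).** *An equivalence $R$ is a GFB if and only if $\psi_R\circ F^k=F_R^k\circ\psi_R$ for all $k\ge0$.*

*Proof of Theorem 1.* The identity in (4) reads $\psi_R\circ F=F_R\circ\psi_R$. This is the case $k=1$, and it implies the other cases by induction. ∎

**Definition 5 (Signature).** Let $g$ be a function from $\mathbb M^X$ to any set. The *signature* of $x\in X$ is the function

$$
\sigma_xg:(t,a)\longmapsto g\big(t\oplus e_x(a)\big),\qquad t\in\mathbb M^X,\ a\in\mathbb M .
$$

Let $E(g)$ be the equivalence relation $\{(x,y):\sigma_xg=\sigma_yg\}$.

**Lemma 1.** *Let $\rho:X\to X$ satisfy $\rho\circ\rho=\rho$. Then $g=g\circ\rho_*$ if and only if $(x,\rho(x))\in E(g)$ for all $x\in X$.*

*Proof of Lemma 1.* Suppose $g=g\circ\rho_*$. By (3) and idempotence, the states $t\oplus e_x(a)$ and $t\oplus e_{\rho(x)}(a)$ have the same image under $\rho_*$. So $g$ agrees on them.

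Conversely, suppose $\sigma_xg=\sigma_{\rho(x)}g$ for all $x$. Turn the first sum in (2) into the second, one summand at a time. Each step replaces $t\oplus e_x(s_x)$ by $t\oplus e_{\rho(x)}(s_x)$, where $t$ is the sum of the other current summands. No step changes the value of $g$, so $g(s)=g(\rho_*(s))$. ∎

Since $E(g)$ is an equivalence, the cases $\rho=\rho^{xy}$ and $\rho=\rho^R$ of the lemma read

$$
g=g\circ\rho^{xy}_*\iff(x,y)\in E(g),\qquad\quad g=g\circ\rho^R_*\iff R\subseteq E(g). \tag{5}
$$

**Remark 1.** Over $(\mathbb R,+)$, equality of $\sigma_xg$ and $\sigma_yg$ says that $g$ is constant in the direction $e_x(1)-e_y(1)$. For differentiable $g$ this means $\partial_xg=\partial_yg$, which explains the link with the Jacobian criteria of Section II.

## V. Computation of the coarsest GFB

We now identify the outcome of the pairwise test, and deduce the minimization theorem.

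**Theorem 2 (Binary characterization).** *For every equivalence $R$ on $X$:*

*(a) for $x\ne y$, the formula $\Psi^R_{x,y}$ holds if and only if $(x,y)\in E(g_R)$;*

*(b) $R$ is a GFB if and only if $R\subseteq E(g_R)$.*

*In particular, $R$ is a GFB if and only if $\Psi^R_{x,y}$ holds for all $(x,y)\in R$ with $x\ne y$, which is [1, Theorem 3].*

*Proof of Theorem 2.* Take $g=g_R$ in (5), and use (4) for part (b). ∎

The algorithm of [1] is stated below with relations in place of blocks. For it to be well defined, the relation in step 2 must be an equivalence.

> **Algorithm 1.** Input: a DS $(X,F)$ and an equivalence $R_0$ on $X$.
>
> 1. Set $R\leftarrow R_0$.
> 2. Set $R'\leftarrow\{(x,y)\in R:\ x=y,\text{ or both }\Psi^R_{x,y}\text{ and }\Psi^R_{y,x}\text{ hold}\}$.
> 3. If $R'=R$, return $R$. Otherwise set $R\leftarrow R'$ and go to step 2.

**Theorem 3 (Minimization theorem; [1, Theorems 2 and 4]).** *Let $(X,F)$ be a DS over a commutative monoid and $R_0$ an equivalence on $X$. There is a unique coarsest GFB refining $R_0$. Algorithm 1 is well defined and returns it after deciding $O(n^3)$ formulas $\Psi^R_{x,y}$. If $\mathbb M$ is finite, each such formula is decidable.*

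*Proof of Theorem 3.* By Theorem 2(a), step 2 computes

$$
R'=R\cap E(g_R),
$$

which is an equivalence. Every pass but the last increases the number of blocks. So there are at most $n$ passes, each with at most $n(n-1)$ tests. On exit $R\subseteq E(g_R)$, so the output is a GFB by Theorem 2(b). It refines $R_0$ by construction.

Let $Q$ be a GFB contained in the current relation $R$. Each block of $R$ is a disjoint union of blocks of $Q$, so $g_R=h\circ g_Q$, where $h$ adds up the corresponding coordinates. Equal signatures for $g_Q$ therefore give equal signatures for $g_R$. With Theorem 2(b),

$$
Q\subseteq E(g_Q)\subseteq E(g_R),
$$

and hence $Q\subseteq R'$. By induction, the output contains every GFB that refines $R_0$. It is thus the unique coarsest one.

If $\mathbb M$ is finite, $\Psi^R_{x,y}$ is decided by evaluating both sides on all $|\mathbb M|^n$ states. ∎

**Example 1.** Run the algorithm on (1) over $(\mathbb B,\vee)$, starting from one block. In the first pass $g_R=x_1\vee x_2$. The variables $x_1$ and $x_2$ have signature $t_{x_1}\vee t_{x_2}\vee a$, while $x_3$ has signature $t_{x_1}\vee t_{x_2}$ and is split off. In the second pass $g_R=\big((x_1\vee x_2)\wedge\neg x_3,\ x_1\vee x_2\big)$. The signatures of $x_1$ and $x_2$ still agree, so the output is $\{\{x_1,x_2\},\{x_3\}\}$.

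Because each test is an equality, many of the tests in Algorithm 1 are redundant. Let **Algorithm 2** be obtained by replacing step 2 with the following.

> 2′. In each block $C$ of $R$, choose a representative $r$ and let $C_r=\{r\}\cup\{x\in C\setminus\{r\}:\Psi^R_{x,r}\text{ holds}\}$. The blocks of $R'$ are the sets $C_r$ and the nonempty sets $C\setminus C_r$.

**Theorem 4 (Optimal number of tests).** *Algorithm 2 returns the coarsest GFB refining $R_0$ after at most $n(n-1)/2$ tests. If $|\mathbb M|\ge2$, every deterministic algorithm for this problem that accesses $F$ only through the truth values of formulas $\Psi^R_{x,y}$ needs $n(n-1)/2$ tests in the worst case.*

*Proof of Theorem 4.* By Theorem 2(a), each $C_r$ is a block of $R\cap E(g_R)$. Hence $R\cap E(g_R)\subseteq R'\subseteq R$, and $R'=R$ only if $R\subseteq E(g_R)$. The correctness proof of Theorem 3 needs no other property of the equivalence $R'$. A pass that starts with $b$ blocks makes $n-b$ tests, and $b$ increases from one pass to the next. The total is at most $\sum_{b=1}^n(n-b)=n(n-1)/2$.

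For the lower bound, fix $a\ne0_\oplus$ and $z\in X$. Given an equivalence $Q$ with blocks $C_1,\dots,C_m$, let $u_k\in\mathbb M^{X/Q}$ have value $a$ on the first $k$ blocks and $0_\oplus$ on the others. Define a DS $D_Q$ by

$$
f_z(s)=\begin{cases}a&\text{if }\psi_Q(s)\in\{u_0,\dots,u_m\},\\ 0_\oplus&\text{otherwise,}\end{cases}\qquad f_x=0_\oplus\ \text{ for }x\ne z .
$$

For every $R$, one coordinate of $g_R$ is $f_z$ and the others are constant, so $E(g_R)=E(f_z)$.

We claim that $E(f_z)=Q$. Since $f_z$ factors through $\psi_Q$, we have $Q\subseteq E(f_z)$. Now let $x\in C_i$ and $y\in C_j$ with $i<j$, and take $t=\iota_Q(u_{i-1})$. Then $f_z(t\oplus e_x(a))=a$ and $f_z(t\oplus e_y(a))=0_\oplus$, which proves the claim. By Theorem 2, the coarsest GFB of $D_Q$ is $Q$, and $\Psi^R_{x,y}$ holds exactly when $(x,y)\in Q$.

Run the given algorithm with $R_0=X\times X$ on $D_Q$, where $Q$ is the identity relation. Every test fails. If fewer than $n(n-1)/2$ tests are made, some pair $\{x,y\}$ is tested in neither order. Let $Q'$ have $\{x,y\}$ as its only non-singleton block. The algorithm receives the same answers on $D_{Q'}$ as on $D_Q$, so its output is wrong for one of them. ∎

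## VI. Continuous-time DS

Lemma 1 holds for every function $g$, so it also applies to ODEs. Let $\mathbb M=\mathbb R$ with $\oplus$ twice differentiable, and let $\Phi:\mathbb R^X\to\mathbb R^X$ be differentiable. An exact lumping is required to lower the dimension, so we assume that $R$ has fewer than $n$ blocks.

**Definition 6 (Exact lumping).** The map $\psi_R$ is an exact lumping of $\partial_tv=\Phi(v)$ if there is a unique differentiable $\hat\Phi:\mathbb R^{X/R}\to\mathbb R^{X/R}$ such that $\partial_t\psi_R(v)=\hat\Phi(\psi_R(v))$ along every solution $v$.

Consider the Euler discretization $F(s)=s+\tau\Phi(s)$. We say that $\Psi^R_{x,y}$ *holds up to $O(\tau^2)$* if, at each fixed state, its two sides differ by $O(\tau^2)$ as $\tau\to0$.

**Theorem 5 ([1, Theorem 7]).** *The map $\psi_R$ is an exact lumping if and only if $\Psi^R_{x,y}$ holds up to $O(\tau^2)$ for all $(x,y)\in R$ with $x\ne y$.*

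*Proof of Theorem 5.* Put $G(s)=D\psi_R(s)\,\Phi(s)$, where $D\psi_R$ is the Jacobian. Along solutions, $\partial_t\psi_R(v)=G(v)$. Since $\Phi$ is continuous, Peano's existence theorem gives a local solution from every state. The condition on $\hat\Phi$ is therefore $G=\hat\Phi\circ\psi_R$. Its only possible solution is $\hat\Phi=G\circ\iota_R$, which is differentiable. So $\psi_R$ is an exact lumping if and only if $G=G\circ\rho^R_*$. By (5), this holds if and only if $G=G\circ\rho^{xy}_*$ for all $(x,y)\in R$ with $x\ne y$.

Fix such a pair and a state $s$. The state $s'=\rho^{xy}_*(s)$ satisfies $\psi_R(s')=\psi_R(s)$, so Taylor's theorem gives

$$
\psi_R\big(s+\tau\Phi(s)\big)-\psi_R\big(s'+\tau\Phi(s')\big)=\tau\big(G(s)-G(s')\big)+O(\tau^2).
$$

The left side is the difference of the two sides of $\Psi^R_{x,y}$ at $s$. It is $O(\tau^2)$ exactly when $G(s)=G(s')$. ∎

## VII. Conclusion

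The GFB condition and the pairwise test both express invariance under an idempotent map of the variables. Lemma 1 turns any such invariance into equality of signatures. The minimization theorem then follows from the usual invariant of partition refinement, with no construction of joins and no separate proof of transitivity. The same lemma gives the exact worst-case number of pairwise tests and the continuous-time characterization.
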